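\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\dcup}{\mathbin{\dot\cup}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title[Chouinard's conjecture for $t$-wise balanced designs]
{Chouinard's conjecture for graphical $t$-wise balanced designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graphical design is a design on the edges of $K_n$ that admits all
permutations of the vertices as automorphisms. The general form of
Chouinard's conjecture asserts that each index $\lambda$ allows only
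finitely many nontrivial simple graphical $t$-wise balanced designs with
$t \geq 2$. We show that this is true if $\lambda \leq 8$ or
$\lambda = 11$, and false for every other $\lambda$. Finiteness holds for
every $\lambda$, even with repeated blocks, in the range
$2 \leq t < \binom{n}{2} - \lambda$. For a single block size $k$, where
finiteness is a theorem of Chee, we prove that $t < k < \lambda$ and
$\binom{n}{2} < 2\lambda$ once $n \geq 900$. Designs with repeated blocks
show that these bounds are asymptotically sharp.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a finite set and $\cB$ a multiset of subsets of $X$, the
\emph{blocks}. The pair $(X, \cB)$ is a \emph{$t$-wise balanced design} of
\emph{strength} $t$ and \emph{index} $\lambda \geq 1$ if each $t$-subset of
$X$ is covered by blocks exactly $\lambda$ times. A design without repeated
blocks is \emph{simple}, and one whose blocks have a common size $k$ is a
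\emph{$t$-design}, or a $t$-$(|X|, k, \lambda)$ design. In this paper $X$
is the edge set of the complete graph $K_n$ on a vertex set $V$, and we put
\[
q = \binom{n}{2} - t.
\]
The design is \emph{graphical} if $\cB$ is preserved by the symmetric group
$\Sym(V)$. It is \emph{proper} if every block $B$ satisfies
$t < |B| < |X|$. It is \emph{nontrivial} if it is proper and there is no
$k$ for which all $k$-subsets of $X$ are blocks.

Early examples of graphical designs appear in the papers of Alltop
\cite{Alltop1966} and of Kramer and Mesner \cite{KramerMesner1976}.
Chouinard, Kramer, and Kreher \cite{CKK1983} classified the simple ones of
index at most two. Chouinard then conjectured that every index admits only
finitely many nontrivial simple graphical $t$-wise balanced designs with
$t \geq 2$. We take this formulation from Chee \cite{Chee2026}, who
recounts its history, and our definition of nontriviality extends his
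definition for $t$-designs to several block sizes. The version in
\cite[Conjecture 1.2]{CheeKaski2008} concerns $t$-designs only.

Chouinard \cite{Chouinard1996} obtained the inequality
$n < 2t + \lambda + 4$, which gives finiteness when $t$ is fixed as well.
For simple $t$-designs, finiteness theorems were proved by Betten, Klin,
Laue, and Wassermann \cite{BKLW1999} when $k = t + 1$, and by Chee
\cite{Chee2001} when $k \leq 4t/3$. Recently, Chee \cite{Chee2026} proved
the conjecture for all $t$-designs, with repeated blocks allowed, and gave
the bounds
\begin{equation}
\label{eq:old}
t = O(\lambda^2), \qquad n = O(\lambda^2), \qquad k = O(\lambda^4).
\end{equation}
He left open the case of several block sizes, and he asked whether the
strength of a nontrivial graphical $t$-design can grow linearly with its
index.

The proof of \eqref{eq:old} depends on the Ray--Chaudhuri--Wilson
inequality, and so on a common block size. We instead determine the blocks
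through a test graph that has a few isolated edges and many isolated
vertices. If $\lambda < q$, such a block either adds one edge to the test
graph or is nearly complete, and blocks of these two kinds cannot be
balanced. With the descent of \cite{CKK1983}, this reduces the conjecture
to the range $q \leq \lambda$. There the complements of the blocks have
bounded size, the design condition no longer depends on $n$, and the answer
varies with $\lambda$.

\begin{theorem}
\label{thm:main}
The number of nontrivial simple graphical $t$-wise balanced designs of
index $\lambda$ with $t \geq 2$ is finite if and only if $\lambda \leq 8$
or $\lambda = 11$. For every other $\lambda$ and all sufficiently large
$n$, there is such a design with $t = \binom{n}{2} - \lambda$ and block
sizes $t + 1$ and $t + 2$.
\end{theorem}

For $\lambda = 9$, one may take as blocks the complements of the $7$-edge
graphs that contain $K_4$ and of the $8$-edge graphs that do not. The
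reduction to $q \leq \lambda$ is the following bound, which allows repeated
blocks.

\begin{theorem}
\label{thm:index}
Let $(X, \cB)$ be a proper graphical $t$-wise balanced design of index
$\lambda$.
\begin{enumerate}
\item[(i)] If $t \geq 9$ and $\max(n, q) \geq 2 \cdot 10^5$, then
$\lambda \geq q$.
\item[(ii)] If $2 \leq t \leq 8$ and $n \geq 600$, then
$\lambda \geq \binom{n - 2t}{2}$.
\end{enumerate}
In particular, for every $\lambda$, only finitely many proper graphical
$t$-wise balanced designs of index $\lambda$ satisfy
$2 \leq t < \binom{n}{2} - \lambda$.
\end{theorem}

The designs of Theorem~\ref{thm:main} attain equality in (i). For
$t$-designs, we replace \eqref{eq:old} by bounds with the correct leading
terms, and we answer Chee's question affirmatively.

\begin{theorem}
\label{thm:uniform}
Every nontrivial graphical $t$-$\bigl(\binom{n}{2}, k, \lambda\bigr)$
design with $t \geq 2$ and $n \geq 900$ satisfies
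\[
t < k < \lambda \qquad \text{and} \qquad \binom{n}{2} < 2\lambda.
\]
Conversely, for every sufficiently large $\lambda$, there is a nontrivial
graphical $t$-design of index $\lambda$, with no block occurring more than
twice, such that
\[
t = \lambda - O\bigl(\sqrt{\lambda} \log \lambda\bigr)
\qquad \text{and} \qquad
n = 2\sqrt{\lambda} + O(\log \lambda).
\]
\end{theorem}

Theorem~\ref{thm:index} is proved in Sections~\ref{sec:reduction}
and~\ref{sec:index}, Theorem~\ref{thm:uniform} in
Section~\ref{sec:uniform}, and Theorem~\ref{thm:main} in
Sections~\ref{sec:families} and~\ref{sec:small}. No proof relies on a
computer search.

\section{Preliminaries}
\label{sec:preliminaries}

A \emph{graph} is a subset $G$ of $X$, so $|G|$ is its number of edges. We
write $V(G)$ for the set of vertices on its edges, and
$I(G) = V \setminus V(G)$ for the set of its isolated vertices. Isolated
vertices are disregarded when we name a graph or speak of its components or
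minimum degree. An \emph{isolated edge} is a component isomorphic to $K_2$,
and $G \dcup jK_2$ is obtained from $G$ by adding $j$ isolated edges. The
multiplicity of $G$ in $\cB$ is $\mu(G)$. All implied constants are
absolute.

Two vertices are \emph{twins} in $G$ if they are equal or their
transposition preserves $G$. This is an equivalence relation. Each twin
class is a clique or an independent set, and a vertex outside the class is
adjacent to all of it or to none of it.

We need two known results. The first is a special case of
\cite[Theorem 5.2B]{DixonMortimer1996}.

\begin{theorem}
\label{thm:subgroup}
Let $|W| \geq 20$ and $r \in \{2, 3\}$. A subgroup of $\Sym(W)$ of index
less than $\binom{|W|}{r}$ contains $\Alt(W \setminus \Delta)$ for some
$\Delta \subseteq W$ with $|\Delta| < r$.
\end{theorem}

The second goes back to Wilson; a proof is given in
\cite[Lemma 3.1]{Chee2026}.

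\begin{lemma}
\label{lem:vkt}
A nontrivial $t$-$(v, k, \lambda)$ design has $v > k + t$.
\end{lemma}

\section{Reduction by Full-Star Derivation}
\label{sec:reduction}

The derivation below is due to Chouinard, Kramer, and Kreher
\cite{CKK1983}. The use of $q$ as its invariant comes from
\cite[Lemma 3.2]{Chee2026}.

\begin{lemma}
\label{lem:descent}
If a proper graphical design has strength $t \geq 9$, then there is a
proper graphical design with the same $\lambda$ and $q$ whose strength
$t^*$ and number of vertices $n^*$ satisfy $9 \leq t^* \leq n^* + 7$.
\end{lemma}

\begin{proof}
Suppose that $t \geq n + 8$, and let $S$ be the set of all edges at a
vertex $x$. Take the sets $B \setminus S$, where $B$ runs over the blocks
containing $S$. A set $T'$ of $t' = t - (n - 1) \geq 9$ edges avoiding $x$
lies in $\lambda$ of them, since $T' \cup S$ lies in $\lambda$ blocks. They
therefore form a graphical design of strength $t'$ and index $\lambda$ on
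$K_{n-1}$. It is proper, and $\binom{n-1}{2} - t' = q$. Repeat this step as
long as possible.
\end{proof}

\begin{lemma}
\label{lem:star}
A proper graphical design with $n > q$ has $\lambda \geq q$.
\end{lemma}

\begin{proof}
Let $Q$ be a star with $q$ edges, and let $B$ be a block containing the
$t$-set $X \setminus Q$. Then $j = |B \cap Q|$ satisfies $0 < j < q$.
Permuting the leaves of $Q$ produces $\binom{q}{j} \geq q$ blocks
containing $X \setminus Q$.
\end{proof}

\section{Proof of the Index Bound}
\label{sec:index}

Until the proof of Theorem~\ref{thm:index}, let $(X, \cB)$ be a proper
graphical design with
\begin{equation}
\label{eq:range}
n \geq 600, \qquad 2 \leq t \leq n + 7, \qquad \lambda < q.
\end{equation}
Call a $t$-edge graph $T$ \emph{small} if $|V(T)| \leq n/5$. Call a block
\emph{dense} if one of its twin classes is a clique with at least $n - 2$
vertices. We start from the principle of \cite{CKK1983, Chouinard1996} that
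a group fixing a $t$-subset of a block moves the block to at most $\lambda$
positions.

\begin{lemma}
\label{lem:twins}
Let $B$ be a block containing a small graph. Then $B$ has a twin class $U$
with $|U| > n/2$. Put $Z = V \setminus U$. Every small $T \subseteq B$
satisfies
\[
|I(T) \cap Z| \leq 2,
\]
and $|I(T) \cap Z| \leq 1$ if $\lambda < \binom{|I(T)|}{2}$. If $B$ is not
dense, then $U$ is independent.
\end{lemma}

\begin{proof}
Let $T \subseteq B$ be small, and put $W = I(T)$. Every image of $B$ under
$\Sym(W)$ is a block containing $T$. The stabilizer of $B$ in $\Sym(W)$
thus has index at most $\lambda < \binom{n}{2} < \binom{|W|}{3}$. By
Theorem~\ref{thm:subgroup}, it contains $\Alt(W \setminus \Delta)$ with
$|\Delta| \leq 2$, and with $|\Delta| \leq 1$ if
$\lambda < \binom{|W|}{2}$. This group has the same orbits on $X$ as
$\Sym(W \setminus \Delta)$, so $W \setminus \Delta$ lies in a twin class
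$U$ of $B$. As $|U| > n/2$, this class does not depend on $T$.

If $U$ is a clique, it contains a small graph $T$, because
$\binom{\lfloor n/5 \rfloor}{2} \geq n + 7$. Then $Z \subseteq I(T)$, so
$|Z| \leq 2$ and $B$ is dense.
\end{proof}

We keep the notation $U$ and $Z$ for the block under consideration.

\begin{lemma}
\label{lem:exchange}
Let $s \in \{1, 2\}$, and let $T$ be a $t$-edge graph with
$|V(T)| \leq n/10$ and at least $3s$ isolated edges. Let $B \supseteq T$ be
a block that is not dense, with $|B| \geq t + s$. Then some small
$T' \subseteq B$ has $|I(T') \cap Z| \geq s + 1$.
\end{lemma}

\begin{proof}
The class $U$ is independent, so every edge of $B$ meets $Z$. Suppose that
some vertex $x$ is adjacent to all of $U$. Delete from $T$ any $s + 1$
isolated edges avoiding $x$, and add $s + 1$ edges from $x$ to
$U \cap I(T)$. The ends of the deleted edges become isolated, and at least
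$s + 1$ of them lie in $Z$.

Otherwise $Z = V(B)$. Add to $T$ any $s$ edges of $B \setminus T$. They
meet at most $2s$ isolated edges of $T$, so we can delete $s$ isolated
edges that they avoid. This isolates $2s \geq s + 1$ vertices of $Z$. In
both cases the new graph $T'$ has $t$ edges and
$|V(T')| \leq n/10 + 4 \leq n/5$.
\end{proof}

Let $\Phi(T)$ be the number of dense blocks containing $T$, counted with
multiplicity.

\begin{lemma}
\label{lem:dense}
If $T$ is small and has at least two isolated edges, then
$\Phi(T) < \lambda$.
\end{lemma}

\begin{proof}
The graph $K_n$ is not a block, and neither is $K_n - e$, since $q$ copies
of the latter contain $T$. A dense block is therefore $K_{n-1}$, or
$K_{n-1}$ with a pendant edge, or $K_{n-2}$, or $K_{n-2} \dcup K_2$. If $T$
has $i$ isolated vertices, $\ell$ vertices of degree one, and $m$ isolated
edges, the numbers of copies of these graphs containing $T$ are
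\[
i, \qquad i(n - 1) + \ell, \qquad \binom{i}{2}, \qquad \binom{i}{2} + m.
\]
Form $T'$ by replacing two isolated edges of $T$ with a component that is a
path of length two. This changes $(i, \ell, m)$ to
$(i + 1, \ell - 2, m - 2)$ and strictly increases all four numbers. Hence
either $\Phi(T) = 0$ or $\Phi(T) < \Phi(T') \leq \lambda$.
\end{proof}

The next proof compares leading terms in the design equations, an idea used
for simple $t$-designs in \cite{BKLW1999, CheeKaski2008}.

\begin{proposition}
\label{prop:nine}
Under \eqref{eq:range}, we have $t \leq 8$.
\end{proposition}

\begin{proof}
Suppose that $t \geq 9$. A \emph{test graph} is a $t$-edge graph $T$ with
$|V(T)| \leq n/10$ and at least six isolated edges. By
Lemma~\ref{lem:twins} and Lemma~\ref{lem:exchange} with $s = 2$, a block
containing a test graph $T$ is dense or has $t + 1$ edges. Thus
\begin{equation}
\label{eq:test}
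\lambda = \Phi(T) + \sum_{e \notin T} \mu(T + e).
\end{equation}
Each graph $T + e$ has the form $T_1 \dcup K_2$ with
$|V(T_1)| \leq |V(T)|$. The graph $T_1$ lies in at least
$\binom{|I(T)|}{2} > 0.4 n^2$ copies of $T + e$. Since $\lambda < n^2/2$,
it follows that $\mu(T + e) \leq 1$.

A dense block contains $T$ whenever $Z \subseteq I(T)$. Since $|Z| \leq 2$,
this holds for at least $4/5$ of the blocks in each dense isomorphism
class. Any two test graphs therefore satisfy
$\Phi(T') \geq \frac{4}{5}\Phi(T)$, and so
\[
\Phi(T) - \Phi(T') \leq \lambda/5 < 0.1 n^2.
\]
If $\mu(T \dcup K_2) = 0$ and $\mu(T' \dcup K_2) = 1$, then, as at most
$0.1 n^2$ edges meet $V(T)$, equation \eqref{eq:test} gives
\[
\Phi(T') + 0.4 n^2 < \lambda \leq \Phi(T) + 0.1 n^2,
\]
a contradiction. Hence $\mu(T \dcup K_2)$ has a common value $\mu_0$ for
all test graphs $T$.

Since $\binom{\lfloor n/10 \rfloor - 18}{2} \geq n - 2 \geq t - 9$, some
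test graph $T$ has at least nine isolated edges. Every $T + e$ then has at
least seven, so the graph $T_1$ above is again a test graph. Now
\eqref{eq:test} reads $\lambda = \Phi(T) + \mu_0 q$. As $\lambda < q$, we
get $\lambda = \Phi(T)$, contrary to Lemma~\ref{lem:dense}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
(i) Suppose that $\lambda < q$. Lemma~\ref{lem:star} gives $n \leq q$, so
$q \geq 2 \cdot 10^5$. The design supplied by Lemma~\ref{lem:descent} has
$\binom{n^*}{2} > q$, and hence $n^* \geq 600$. It satisfies
\eqref{eq:range} and has strength at least nine, contrary to
Proposition~\ref{prop:nine}.

(ii) Suppose that $\lambda < \binom{n - 2t}{2}$. Then \eqref{eq:range}
holds and every $t$-edge graph is small. Lemma~\ref{lem:twins} gives
\begin{equation}
\label{eq:one}
|I(T) \cap Z| \leq 1
\end{equation}
for every block $B$ and every $t$-edge graph $T \subseteq B$. If
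$t \geq 3$, Lemma~\ref{lem:dense} provides a block that contains $tK_2$ and
is not dense. Lemma~\ref{lem:exchange} with $s = 1$ then contradicts
\eqref{eq:one}.

Let $t = 2$. Write $\alpha(B)$ and $\beta(B)$ for the numbers of adjacent
and of disjoint pairs of edges of $B$. Summed over $\cB$, these give
$3\lambda\binom{n}{3}$ and $3\lambda\binom{n}{4}$, so
\[
\sum_{B \in \cB} \bigl( (n - 3)\alpha(B) - 4\beta(B) \bigr) = 0.
\]
We obtain a contradiction by showing that every term is positive. If $U$ is
a clique, \eqref{eq:one} forces $B \cong K_{n-1}$, and
$4\beta = (n - 4)\alpha$. If $U$ is independent and has a neighbor $x$,
apply \eqref{eq:one} to two edges from $x$ to $U$. This gives
$|Z| \leq 2$, so $\beta \leq (n - 2)(n - 3) \leq 2\alpha$. Otherwise
$V(B) = Z$ has at most five vertices. Since $|B| \geq 3$, we then have
$\alpha \geq 1$ and $\beta \leq 15$.

For the last assertion, (i) and (ii) bound $n$ in terms of $\lambda$ when
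$q > \lambda$, and no block has multiplicity greater than $\lambda$.
\end{proof}

\section{Sharp Bounds for $t$-Designs}
\label{sec:uniform}

Our examples perturb the complete design by copies of a standard signed
design of index zero \cite{GraverJurkat1973, GLL1980}, which is supported
on the transversals of a system of disjoint pairs. We choose the pairs so
that the copies never overlap.

\begin{proposition}
\label{prop:construction}
There is a constant $c > 0$ such that, for all sufficiently large $n$ and
all integers $t$ with
\[
\frac{2n^2}{9} \leq t \leq \frac{1}{2}\binom{n}{2} - cn\log n,
\]
there is a nontrivial graphical $t$-$\bigl(\binom{n}{2}, t + 1, q\bigr)$
design with multiplicities at most two.
\end{proposition}

\begin{proof}
A \emph{fork at $x$} is a pair of edges $\{xy, xy'\}$. Put
$\ell = \lceil \log_{12} n \rceil$, and partition $V$ into sets $A$, $C$,
and $M$ of sizes $24\ell$, $48\ell$, and $m = n - 72\ell$. Identify $M$
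with $\mathbb{Z}_m$, and split $A$ into pairs $A_{i,a}$, where
$1 \leq i \leq \ell$ and $a \in \mathbb{Z}_{12}$. Give the vertices
$x \in M$ distinct words $w(x) \in \mathbb{Z}_{12}^{\ell}$ so that no
symbol occurs more than $\lceil m/12 \rceil$ times in any position. To do
so, list the cosets of $\langle (1, \ldots, 1) \rangle$ one after another
and take the first $m$ words. Choose integers $d_x$ with
$n/5 \leq d_x \leq (m - 1)/4$ for $x \in M$, and take the following
pairwise disjoint forks:
\begin{itemize}
\item at each $x \in M$, the fork to $x + 2j - 1$ and $x + 2j$, for
$1 \leq j \leq d_x$;
\item at each $x \in M$, the fork to $A_{i, w_i(x)}$, for
$1 \leq i \leq \ell$;
\item at the $j$th vertex of $A$, any $j$ disjoint forks into $C$;
\item at the $j$th vertex of $C$, any $\lceil n/8 \rceil + j$ disjoint
forks into $M$.
\end{itemize}
As the $d_x$ vary, the number of forks takes every integer value from
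$n^2/5 + O(n \log n)$ to $n^2/4 - O(n \log n)$. For a suitable $c$, we can
therefore make it $t + 1$.

A \emph{transversal} is a graph consisting of one edge from each fork.
Suppose that $G$ and $\sigma(G)$ are transversals, where
$\sigma \in \Sym(V)$. For large $n$, the degrees in any transversal are
less than $n/8$ on $A$, strictly between $n/8$ and $n/5$ on $C$, and at
least $n/5$ on $M$. Hence $\sigma$ preserves these three sets. A vertex of
$A$ is determined by its number of neighbors in $C$, and a vertex of $C$ by
its number of neighbors in $M$, so $\sigma$ fixes $A \cup C$ pointwise. The
neighbors in $A$ of a vertex $x \in M$ determine $w(x)$. Thus $\sigma$ is
the identity, and the graphs $\sigma(G)$ are distinct for distinct pairs
$(\sigma, G)$.

Label the two edges of each fork $+1$ and $-1$, and let $\varepsilon(G)$ be
the product of the labels on a transversal $G$. Put
$\mu(\sigma(G)) = 1 + \varepsilon(G)$, and give every other $(t + 1)$-edge
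graph multiplicity one. For fixed $\sigma$, a $t$-edge graph lies either in
none of the graphs $\sigma(G)$ or in exactly two, with opposite signs. It
therefore lies in exactly $q$ blocks. The design is graphical, and it is
nontrivial because transversals of sign $-1$ are not blocks.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Consider a nontrivial graphical $t$-design with $t \geq 2$ and
$n \geq 900$. Lemma~\ref{lem:vkt} gives $t < k < q$, so
$q > \frac{1}{2}\binom{n}{2} > 2 \cdot 10^5$. Both bounds follow if
$\lambda \geq q$. Otherwise, Theorem~\ref{thm:index} gives $t \leq 8$ and
\[
\lambda \geq \binom{n - 16}{2}
> \max\left\{ \frac{1}{2}\binom{n}{2},\ 18n \right\}.
\]
In this case \eqref{eq:range} holds, and by Lemma~\ref{lem:dense} some
block containing $tK_2$ is not dense. By Lemma~\ref{lem:twins}, all its
edges meet $Z$, and $|Z| \leq 2t + 2 \leq 18$. Hence
$k \leq 18n < \lambda$.

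For the converse, take the largest $n$ with
$\frac{1}{2}\binom{n}{2} + cn \log n \leq \lambda$, and put
$t = \binom{n}{2} - \lambda$. Both $\lambda$ and $t$ are
$\frac{1}{2}\binom{n}{2} + O(n \log n)$, and
Proposition~\ref{prop:construction} gives the required design.
\end{proof}

\section{Infinite Families of Fixed Index}
\label{sec:families}

Let $\cF$ be the set of complements of the blocks of a simple design. The
design condition says that every $q$-edge graph contains exactly $\lambda$
members of $\cF$. We build $\cF$ from families of the following kind.

\begin{definition}
A \emph{$(0,2)$-family} of $m$-edge graphs is a nonempty set $\cG$ of
$m$-edge graphs, closed under isomorphism, such that every $(m + 1)$-edge
graph contains exactly zero or two members of $\cG$.
\end{definition}

Without the symmetry requirement, such set systems were studied by Frankl
and F\"uredi \cite{FranklFuredi1984} and by Gunderson and Semeraro
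\cite{GundersonSemeraro2017}.

\begin{lemma}
\label{lem:familydesign}
If there is a $(0,2)$-family $\cG$ of $m$-edge graphs with
$2 \leq m \leq \binom{n}{2} - 4$, then there is a nontrivial simple
graphical design with $q = \lambda = m + 2$ and block sizes $t + 1$ and
$t + 2$.
\end{lemma}

\begin{proof}
Let $\cF$ consist of $\cG$ and the $(m + 1)$-edge graphs containing no
member of $\cG$. Suppose that an $(m + 2)$-edge graph $Q$ contains $g$
members of $\cG$. Each lies in two of the $m + 2$ graphs $Q - e$, so
exactly $g$ of these graphs contain a member of $\cG$. Hence $Q$ contains
$g + (m + 2 - g) = m + 2$ members of $\cF$. Since $\cG$ is nonempty, $\cF$
omits some $(m + 1)$-edge graph. Since $m + 1 > 2$, the matching $mK_2$ is
not in $\cG$. Thus $\cF$ omits $mK_2$ and contains $(m + 1)K_2$.
\end{proof}

\begin{proposition}
\label{prop:families}
Let $m = 7$, $m = 8$, or $m \geq 10$. For all sufficiently large $n$, there
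is a $(0,2)$-family of $m$-edge graphs.
\end{proposition}

\begin{proof}
Fix a nonempty graph $R_0$ whose components are copies of $K_4$, $K_5$, or
$K_{3,3}$. Distinct copies $R$ and $R'$ of $R_0$ satisfy
\begin{equation}
\label{eq:distance}
|R' \setminus R| \geq 3.
\end{equation}
Otherwise, since all components are $3$-edge-connected, the components of
$R$, of $R \cap R'$, and of $R'$ would have the same vertex sets. The
complete components would then coincide, while distinct copies of $K_{3,3}$
on six vertices share only five edges.

Let $s \in \{1, 2, 3\}$, where $s = 3$ is allowed only for
$R_0 = K_4 \dcup K_4$. For each copy $R$ of $R_0$, divide $X \setminus R$
into $s$ nonempty classes. For $s = 2$, classify the edges by whether they
meet $V(R)$. For $s = 3$, classify them by their number of ends in $V(R)$.
Let $\cG$ consist of all graphs formed from a copy $R$ by adding one edge
from each class.

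Let $D$ have $|R_0| + s + 1$ edges. If $D$ contains no copy of $R_0$, it
contains no member of $\cG$. If it contains exactly one copy $R$, then
$D \setminus R$ has $s + 1$ edges. So $D$ contains two members if these
edges meet every class, and none otherwise.

Suppose that $D$ contains distinct copies $R$ and $R'$. We show that
$D \setminus R$ misses a class. As $R$ is arbitrary, $D$ then contains no
member. By \eqref{eq:distance}, $s \neq 1$. If $s = 2$, then
$D \setminus R = R' \setminus R$. All three of these edges meet $V(R)$,
because an edge of $R'$ avoiding $V(R)$ would force five edges of $R'$
outside $R$. Let $s = 3$. A copy of $K_4$ not contained in $R$ has at least
three edges outside $R$. Since $|R' \setminus R| \leq 4$, the graphs $R$
and $R'$ share a component, and the other component of $R'$ has exactly
three vertices in $V(R)$. Three of the four edges of $D \setminus R$ then
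lie in one class, so a class is missed.

Thus $\cG$ is a $(0,2)$-family with $m = |R_0| + s$. Copies of $K_4$ and
$K_{3,3}$ give $|R_0| = 3j$ for all $j \geq 2$, and hence every $m \geq 7$
not divisible by three. Using one copy of $K_5$ as well and $s = 2$ gives
$m = 12$ and $m = 18, 21, 24, \ldots$. Finally, $s = 3$ gives $m = 15$.
\end{proof}

\section{Finiteness for the Remaining Indices}
\label{sec:small}

Throughout this section $n \geq 22$, so every graph with at most eleven
edges occurs in $K_n$. We first prove a converse to
Lemma~\ref{lem:familydesign}.

\begin{proposition}
\label{prop:converse}
Let $\lambda \leq 8$ or $\lambda = 11$. If there is a nontrivial simple
graphical design of index $\lambda$ with $q \leq \lambda$, then
$\lambda \geq 4$ and there is a $(0,2)$-family of $(\lambda - 2)$-edge
graphs.
\end{proposition}

\begin{proof}
Let $\cF$ be the set of complements of the blocks. By nontriviality, its
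members have between $2$ and $q - 1$ edges. For a $(q - 1)$-edge graph $D$,
put
\[
w(D) = \sum_{C \in \cF,\ C \subseteq D} \frac{1}{q - |C|}.
\]
Then $\sum_{e \in Q} w(Q - e) = \lambda$ whenever $|Q| = q$. For
$Q = D \dcup K_2$, each $Q - e$ either is isomorphic to $D$ or has more
isolated edges than $D$. Downward induction on the number of isolated edges
gives $w(D) = \lambda/q$ for all $D$.

Counting the members of $\cF$ in $qK_2$ expresses $\lambda$ as the sum of
$\binom{q}{j}$ over some set of indices $2 \leq j \leq q - 1$. For our
values of $\lambda$, either $\lambda = q$, or $(q, \lambda) = (4, 6)$ and
$2K_2 \in \cF$. In the second case the path of length two is not in $\cF$,
by nontriviality, so $w(K_3) \leq 1 < 6/4$. Hence $\lambda = q$ and $w = 1$.

Let $\cG$ consist of the members of $\cF$ with at most $q - 2$ edges. It is
nonempty, since otherwise $w = 1$ would put all $(q - 1)$-edge graphs in
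$\cF$. If $D$ contains a member of $\cG$, then $D \notin \cF$, and only
$\cG$ contributes to $w(D)$. Remove the isolated edges from each member of
$\cG$. Let $h$ be the least size of a resulting graph, let $\cH$ be the set
of resulting graphs of that size, and put $r = q - h \geq 2$.

Let $H \in \cH$, and let $\varepsilon_j \in \{0, 1\}$ indicate whether
$H \dcup jK_2 \in \cG$. By the minimality of $h$,
\[
1 = w\bigl(H \dcup (r - 1)K_2\bigr)
= \sum_{j=0}^{r-2} \frac{\varepsilon_j}{r - j}\binom{r - 1}{j}
= \frac{1}{r} \sum_{j=0}^{r-2} \varepsilon_j \binom{r}{j}.
\]
Therefore $r \geq 3$, and $\varepsilon_j = 1$ exactly when $j = 1$. In
particular, $h \geq 1$ and all members of $\cG$ have at least $h + 1$
edges.

Suppose that $r \geq 4$. No $(h + 1)$-edge graph $G$ contains two members
of $\cH$, for this would give
$w(G \dcup (r - 2)K_2) \geq 2(r - 2)/(r - 1) > 1$. We claim that
$G = H + e$ lies in $\cG$ whenever $H \in \cH$ and $e \notin H$. We know
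this if $e$ avoids $V(H)$. Otherwise, with $\varepsilon'_j$ indicating
whether $G \dcup jK_2 \in \cG$,
\[
1 = w\bigl(G \dcup (r - 2)K_2\bigr)
= \frac{r - 2}{r - 1}
+ \frac{1}{r - 1} \sum_{j=0}^{r-3} \varepsilon'_j \binom{r - 1}{j},
\]
which forces $\varepsilon'_0 = 1$. Now $h \leq 7$, so some vertex of $V(H)$
has degree at most three. Replacing it by a new vertex gives a second copy
$H'$ with $|H \cup H'| \leq q - 1$. A $(q - 1)$-edge graph
$D \supseteq H \cup H'$ contains $2(r - 1)$ distinct graphs $H + e$ and
$H' + e$. Thus $w(D) \geq 2$, a contradiction.

Hence $r = 3$. All members of $\cG$ have $q - 2 \geq 2$ edges, and $w = 1$
says that $\cG$ is a $(0,2)$-family.
\end{proof}

It remains to exclude $(0,2)$-families of $(h + 1)$-edge graphs for
$1 \leq h \leq 5$ and $h = 8$. Let $\cG$ be such a family, and put
\[
\cH = \{ H : H \dcup K_2 \in \cG \}.
\]
From now on, a \emph{member} is a member of $\cH$. For an $(h + 2)$-edge
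graph $D$, call a pair $\{e, f\} \subseteq D$ a \emph{link} if $D - e - f$
is a member. The links are the edges of a graph $\Gamma(D)$ with vertex set
$D$. A \emph{leaf at $b$} is a neighbor of $b$ of degree one. A \emph{tail
at $b$} is a path $bxy$ in which $x$ has degree two and $y$ has degree one.

\begin{lemma}
\label{lem:rules}
An $(h + 1)$-edge graph lies in $\cG$ if and only if it contains exactly
one member. In particular, $\cH$ is nonempty. Moreover, the following hold.
\begin{enumerate}
\item[(R1)] No $(h + 1)$-edge graph contains three members.
\item[(R2)] Each $\Gamma(D)$ has maximum degree at most two and at most two
vertices of degree one. So at most one of its components is a path of
positive length.
\item[(R3)] No member has an isolated edge, two leaves at one vertex, two
tails at one vertex, or two vertices of degree two with the same two
neighbors.
\item[(R4)] Suppose that a member has a vertex $x$ with exactly two
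neighbors $a$ and $b$, and a leaf at $a$. Moving this leaf to $b$ does not
give a member.
\item[(R5)] Suppose that a member $H$ has a vertex $x$ of degree two. Then
some member arises by attaching a new leaf to a nonleaf neighbor of $x$ and
deleting an edge of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion and (R1) follow by applying the $(0,2)$ condition to
$G \dcup K_2$, where $|G| = h + 1$. The degree of $e$ in $\Gamma(D)$ is the
number of members in $D - e$, which gives (R2).

If a member $H$ had an isolated edge, then $H \dcup K_2 \in \cG$ would
contain two members. If it had two leaves at one vertex, adding a third
would violate (R1). In the other two cases of (R3), form $D$ by adding a
third tail or a third vertex with the same neighbors. The three
corresponding pairs of edges are disjoint links. Automorphisms of $D$
permute these pairs arbitrarily and fix all other edges. Any further link
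meeting one of them would therefore create a vertex of degree at least
three in $\Gamma(D)$. So all three are components, contrary to (R2).

If (R4) failed, joining the leaf to $b$ would give a graph with four
members, obtained by deleting an edge at $x$ or at the former leaf.

For (R5), let $P$ be the pair of edges at $x$. Form $D$ by adding a
duplicate $P'$ of $P$: a second tail if a neighbor of $x$ is a leaf, and a
second vertex with the same neighbors otherwise. The links $P$ and $P'$ are
interchanged by an automorphism, so by (R2) neither is a component. Hence
there is a link $\{e, g\}$ with $e \in P'$ and $g \in H$. The remaining
edge of $P'$ is not isolated in $D - e - g$, so this member has the stated
form.
\end{proof}

We write $R[S]$ for the graph obtained from $R$ by attaching one new leaf
at each vertex of $S$, and $p_x$ for the new edge at $x$. The cycle $C_j$
has vertices $0, \ldots, j - 1$ in order. The \emph{tadpole} is a triangle
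with a tail.

\begin{lemma}
\label{lem:connected}
We have $h = 8$, and every member is connected.
\end{lemma}

\begin{proof}
Consider a component of a member with at most five edges. If it is not a
cycle, then by (R3) it is a path of length three, four, or five, a tree
formed by a leaf and two tails at one vertex, or one of
\[
C_3[0], \qquad C_3[0,1], \qquad C_4[0], \qquad \text{the tadpole},
\qquad K_4 - e.
\]
The tree with two tails also violates (R3). Each of the others violates
(R1): close a path to a cycle, and extend the five displayed graphs to
$K_4 - e$, $C_3[0,1,2]$, $K_{2,3}$, two triangles sharing a vertex, and
$K_4$, respectively. So every component with at most five edges is a cycle.

If $h \leq 5$, all members are thus cycles, whereas (R5) produces one with
a leaf. If $h = 8$, every disconnected member consists of two cycles,
whereas (R5) turns it into a disconnected member with a leaf.
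\end{proof}

The rest of the section treats $h = 8$, which corresponds to
$\lambda = 11$. When we list the links of a graph, we use the exclusions
already made.

\begin{lemma}
\label{lem:trees}
No member is a tree.
\end{lemma}

\begin{proof}
The path violates (R1). Let $S_{a,b,c}$ consist of three paths of lengths
$a, b, c$ with a common end. By (R3), a tree in $\cH$ with one vertex of
degree at least three is $S_{2,3,3}$, $S_{1,2,5}$, or $S_{1,3,4}$. In a
tree with several such vertices, two of them each carry at least two
pendant paths, of total length at least three. This leaves
$Y_1 = P[v_2, v_3]$ and $Y_2 = P[v_2, v_4]$, where $P$ is the path
$v_0 \cdots v_6$.

The graph $S_{3,3,3}$ contains three copies of $S_{2,3,3}$. The graph
$C_8[0]$ contains two copies of each of $S_{1,2,5}$ and $S_{1,3,4}$, so
they are not both members. If one is, then $S_{1,3,5}$ contains exactly one
member and lies in $\cG$. But $C_8[0,4]$ contains four copies of
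$S_{1,3,5}$.

If $Y_1$ is a member, extend its pendant edge at $v_3$ to a path of length
three. The only links of the resulting tree are the outer pairs of edges on
its two pendant paths of length three, contrary to (R2). Finally, $C_7[0]$
violates (R4). So if $Y_2$ is a member, the only links of $C_7[0,2,4]$ are
$\{45, p_4\}$ and $\{60, p_0\}$, again contrary to (R2).
\end{proof}

Call a member $H$ \emph{extremal} if $|V(H)|$ is as large as possible, or
equivalently if its \emph{cycle rank} $|H| - |V(H)| + 1$ is as small as
possible. For extremal $H$, the edge deleted in (R5) must be pendant. Thus
(R5) moves a leaf and yields another extremal member. Let $\Sigma$ be the
complete graph on $\{a, a', c, c'\}$ with the edge $aa'$ subdivided by a
vertex $z$.

\begin{lemma}
\label{lem:tails}
No extremal member has a tail.
\end{lemma}

\begin{proof}
Suppose that one has a tail at $b$. Applying (R5) to the middle vertex of
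the tail moves a leaf to $b$, and by (R3) this leaf is not the end of the
tail. We obtain an extremal member $R^b$, formed from a connected five-edge
graph $R$ by attaching a leaf and a tail at $b$. By Lemma~\ref{lem:trees},
$R$ is one of the six such graphs containing a cycle, and (R3) leaves eight
choices of $(R, b)$. Five are excluded directly. Here $bxy$ is the attached
tail.
\begin{itemize}
\item Let $R = K_4 - e$, with $b$ of degree two. Adding $e$ gives three
copies of $R^b$.
\item Let $R = C_3[0,1]$ and $b = 2$. Joining $x$ to $1$ gives four copies.
\item Let $R$ be a triangle with two leaves at one vertex, with $b$ a leaf.
Adding $by$ gives four copies.
\item Let $R = C_4[0]$ and $b = 1$. This violates (R4) at the vertex $3$.
\item Let $R$ be the tadpole, with $b$ of degree two on the triangle. This
violates (R4) at the other such vertex.
\end{itemize}
The remaining graphs are $J_1$, with $R = C_5$; $J_2$, with $R = C_3[0,1]$
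and $b$ a leaf; and $J_3$, with $R$ the tadpole and $b$ its leaf.

In $D = \Sigma^z$, the four edges $ac$, $ac'$, $a'c$, $a'c'$ are equivalent
under automorphisms, so by (R2) they have degree zero or two in
$\Gamma(D)$. The edge $ac$ is not linked to $cc'$ or to an edge outside
$\Sigma$, since that edge would have degree at least four. By (R3), it is
not linked to $ac'$ or $a'c$. Deleting $ac$ together with $a'c'$, $az$, or
$a'z$ gives $J_1$, $J_2$, or $J_3$, respectively. So exactly two of these
three graphs are members. They cannot be $J_2$ and $J_3$, since $az$ would
then have degree at least four. Hence $J_1$ is a member, and it is extremal
by Lemma~\ref{lem:trees}.

Take $b = 0$ in $J_1$. By (R5) at the vertex $2$, together with (R3),
moving the leaf at $0$ to either $1$ or $3$ gives a member. The move to $3$
violates (R4) at the vertex $4$. After the move to $1$, joining the end of
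the tail to $2$ gives four copies of the new member, contrary to (R1).
\end{proof}

Let $\theta_{i,j,k}$ consist of three internally disjoint paths of lengths
$i, j, k$ between two \emph{branch vertices}. Let $W_4$ be the wheel with
four spokes. The \emph{gem} is a path $g_1g_2g_3g_4$ together with a vertex
$u$ joined to all four of its vertices. Let $\Pi$ consist of triangles
$a_1a_2a_3$ and $b_1b_2b_3$ and the edges $a_1b_1$ and $a_2b_2$. The next
exclusions do not assume extremality.

\begin{lemma}
\label{lem:list}
None of the following is a member:
\begin{enumerate}
\item[(i)] $W_4$, $K_{3,3} - e$, $\Pi$, and $\theta_{2,3,3}$;
\item[(ii)] $R[S]$, where $R$ is $K_4 - e$, $K_4$, $K_{2,3}$, $K_{1,1,3}$,
or the gem;
\item[(iii)] $\Sigma[a]$ and $\Sigma[c]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $R = K_{1,1,3}$ violates (R3), and $\Sigma[a]$ violates (R4) at
$z$. In each other case, one added edge creates at least three copies.

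For (i), extend the first three graphs to $K_5 - e$, $K_{3,3}$, and the
triangular prism. In $\theta_{2,3,3}$, join the neighbors of one branch
vertex on the two paths of length three. For (ii), add $e$ if
$R = K_4 - e$, and add a leaf at a third vertex if $R = K_4$. If
$R = K_{2,3}$, then (R3) puts the two leaves at vertices of degree two, and
we add a leaf at the third. For the gem, add $g_1g_4$ if the leaf is at
$u$, add $g_2g_4$ if it is at $g_1$, and join the leaf to $g_3$ if it is at
$g_2$. For $\Sigma[c]$, add $cz$.
\end{proof}

\begin{proposition}
\label{prop:none}
There is no $(0,2)$-family of $m$-edge graphs with $2 \leq m \leq 6$ or
$m = 9$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:connected}, we may assume that $m = 9$. By (R3) and
Lemmas~\ref{lem:trees} and~\ref{lem:tails}, every extremal member has the
form $R[S]$, where the \emph{core} $R$ is connected with minimum degree at
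least two, and $|S| = 8 - |R|$. If $S$ were empty, (R5) would force minimum
degree at least three, and hence $R = W_4$. So $|R| \leq 7$.

Let $\rho$ be the cycle rank of the extremal members. In each graph $D$
below, there are no members of rank less than $\rho$, and those of rank
$\rho$ have the form just described. Its eight-edge subgraphs of rank
greater than $\rho$ are excluded by Lemma~\ref{lem:list} or (R3).

\medskip
\noindent\emph{Case $\rho = 1$.} The core is $C_j$ with $4 \leq j \leq 7$,
and $C_7[0]$ has been excluded.

There are three copies of $C_6[0,2]$ in $C_6[0,2,4]$. By (R4), at most one
of $C_6[0,1]$ and $C_6[0,3]$ is a member. If one is, the links of
$D = C_6[0,1,3,4]$ are two disjoint pairs, contrary to (R2).

The graph $C_5[0,1,2]$ violates (R4) at the vertex $3$. For $C_5[0,1,3]$,
form $D$ from $\theta_{2,3,3}$ by attaching leaves to the neighbors of one
branch vertex on the two paths of length three. Each of the two $5$-cycles
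is the core of exactly one member, and the two links are disjoint.

For $C_4[0,1,2,3]$, form $D$ from $K_{2,3}$ by attaching leaves to all
vertices except one of degree three. Each $4$-cycle is the core of exactly
one member, and the three links are disjoint.

\medskip
\noindent\emph{Case $\rho = 2$.} Besides $K_4 - e$ and $K_{2,3}$, there are
seven possible cores.

(a) Let $R$ be $\theta_{2,2,3}$, or a triangle and a $4$-cycle sharing a
vertex. By (R3), the leaf is at one of the two vertices of degree two with
the same neighbors. Applying (R5) on the path of length three, or on the
triangle, moves it to a vertex outside this pair, contrary to (R3).

(b) Let $R = \theta_{1,2,4}$, drawn as $C_6$ with the chord $15$. By (R4)
at $0$ and at $3$, the leaf is not at $1$, $5$, $2$, or $4$. If it is at
$0$ or $3$, then (R5) at the opposite vertex moves it to an excluded
position.

(c) Let $R = \theta_{1,3,3}$. Let $K = K_{3,3} - a_3b_3$, with parts
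$\{a_1, a_2, a_3\}$ and $\{b_1, b_2, b_3\}$. The copies of $R$ in $K$ are
$K - a_ib_j$ with $i, j \leq 2$. If the leaf is at a vertex of degree two
of $R$, then $K[a_3]$ contains four members. Otherwise, the links of
$D = K[a_1, a_2]$ are $\{p_{a_i}, a_ib_j\}$ with $i, j \leq 2$, and they
form two paths.

(d) Let $R = \theta_{1,2,3}$, drawn as $\Sigma - ac$. Up to symmetry, $S$
is one of
\[
\{c, c'\}, \quad \{a, a'\}, \quad \{a, c'\}, \quad \{a, z\},
\quad \{a, c\}, \quad \{a', c'\}.
\]
For the first two, $\Sigma[S]$ contains four members. For the next two, add
to $R$ a vertex $a^*$ adjacent to $c'$ and $z$, and form $D$ by attaching
leaves at $a$ and $a^*$. The only possible links join $p_a$ to $az$ or
$ac'$, and $p_{a^*}$ to $a^*z$ or $a^*c'$. By symmetry, those that occur
form two paths. For the last two, take $D = \Sigma[a, c, c']$. The only
possible links now join $p_{c'}$ to $ac$ or $a'c'$, and $p_c$ to $ac'$ or
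$a'c$. Again those that occur form two paths.

(e) Let $R$ consist of two triangles sharing a vertex. If $S$ contains the
common vertex, let $D$ be $W_4$ with leaves at the hub and one rim vertex.
If $S$ consists of one vertex of degree two from each triangle, put the
leaves at two opposite rim vertices. In both cases the two pairs of
opposite rim edges are links. No other link contains a rim edge, because
the other possible cores in the gem have been excluded. This contradicts
(R2). If $S$ consists of the two vertices of degree two of one triangle,
then (R5) on the other triangle leads to one of the previous cases.

(f) Let $R$ consist of two disjoint triangles joined by an edge. The leaf
has two possible positions up to symmetry, and by (R4) at most one gives a
member. If one does, the links of $D = \Pi[a_1, a_2]$ are two disjoint
pairs, each consisting of an edge $a_ib_i$ and a pendant edge.

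\medskip
\noindent\emph{Case $\rho \geq 3$.} The core is $K_4$, $K_{1,1,3}$, the
gem, or $\Sigma$. By Lemma~\ref{lem:list}, the only extremal member is
$\Sigma[z]$, up to isomorphism. Let $D$ be $W_4$ with hub $u$ and leaves at
two rim vertices $x$ and $y$. Its links are $\{ux, p_y\}$ and
$\{uy, p_x\}$, contrary to (R2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\lambda \geq 9$ and $\lambda \neq 11$, apply
Proposition~\ref{prop:families} and Lemma~\ref{lem:familydesign} with
$m = \lambda - 2$. Now let $\lambda \leq 8$ or $\lambda = 11$. For
sufficiently large $n$, Theorem~\ref{thm:index} shows that a nontrivial
simple graphical design of index $\lambda$ with $t \geq 2$ has
$q \leq \lambda$. Propositions~\ref{prop:converse} and~\ref{prop:none} show
that there is no such design. Each of the remaining values of $n$ admits
only finitely many simple designs.
\end{proof}

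\section{Concluding Remarks}

Theorem~\ref{thm:index}(ii) is exact for $t = 2$. Taking every copy of
$3K_2$ once and every triangle $\binom{n-4}{2}$ times gives a nontrivial
graphical $2$-design of index $\binom{n-4}{2} < q$. So part (i) cannot be
extended to all $t \geq 2$. We have not determined the least strength from
which it holds, and the thresholds on $n$ and $q$ have not been optimized.

The designs showing that Theorem~\ref{thm:uniform} is sharp have repeated
blocks, as is permitted in \cite{Chee2026}. Their parameters force this,
since a simple design with $k = t + 1$ and $\lambda = q$ is complete. Our
upper bounds apply to simple $t$-designs, but we do not claim that they are
sharp in that class. We do not know whether nontrivial simple graphical
$t$-designs exist for arbitrarily large $t$.

\end{document}
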